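\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem*{Main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\grad}{grad}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Quaternionic K\"ahler manifolds with\\ maximal Heisenberg symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

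\begin{abstract}
\noindent
We prove that a quaternionic K\"ahler metric of dimension $4m$ and non-zero
scalar curvature which admits a Heisenberg algebra of Killing fields of
dimension $2m+1$ is locally a one-loop deformed c-map metric, and we classify
the complete simply connected examples. Apart from one exceptional manifold in
each dimension, there are exactly two for every complete simply connected
projective special K\"ahler manifold, and they determine that manifold. As
applications, we compute the full isometry group of the one-loop deformed
Ferrara--Sabharwal metrics and show that only the symmetric examples have
quotients of finite volume.
\end{abstract}

\tableofcontents

\section*{Introduction}
Alekseevsky, Cort\'es, Dyckmanns and Mohaupt \cite[Theorem 5]{ACDM} proved that
the HK/QK correspondence of \cite{Ha,ACM} turns the rigid c-map into the
one-loop deformation $g^c_{FS}$ \cite{RSV} of the Ferrara--Sabharwal metric
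\cite{FS}. Thus a projective special K\"ahler manifold $\bar M$ of complex
dimension $m-1$ and a real number $c$ determine a quaternionic K\"ahler metric
in dimension $4m$. This metric is invariant under a Heisenberg algebra of
dimension $2m+1$.

For $c=0$, completeness of $\bar M$ implies completeness of $g^c_{FS}$
\cite{CHM}. The case $c>0$, $m>1$ was raised at the end of \cite{ACDM}.
Cort\'es, Dyckmanns and Suhr \cite{CDS} settled it when $\bar M$ has regular
boundary behaviour or a cubic prepotential. (Their result is sometimes quoted
without these hypotheses, for instance in \cite{MS}.) It is also known that
automorphisms of $\bar M$ lift to isometries \cite{CST,CRT,MS,CGT} and that
$g^c_{FS}$ is not locally homogeneous for $c>0$ \cite{CGS}. The full isometry
group was computed for $m=1$ in \cite{CST}. In the converse direction, Robles
Llana, Saueressig and Vandoren \cite{RSV} argued, under further assumptions
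taken from string theory, that there are no corrections beyond one loop. To our
knowledge, a classification based on the Heisenberg symmetry alone was
available only in dimension four, see \cite{AMTV} and, for principal actions,
Cort\'es and Murcia \cite{CMu}.

Here we prove the converse of the theorem of \cite{ACDM} in all dimensions. The
Heisenberg symmetry alone forces a quaternionic K\"ahler metric of non-zero
scalar curvature to be given by the one-loop formula, for a conical special
K\"ahler manifold of suitable signature (Theorem \ref{localThm}). For $c\neq0$
we determine all Killing fields (Theorem \ref{KillingThm}), and for $c>0$ all
isometries (Corollary \ref{isomCor}). An elementary argument removes the
hypotheses of \cite{CDS} (Theorem \ref{completeThm}). These results lead to the
following classification, which is proven as Theorem \ref{globalThm}.

\begin{Main}
Up to homothety, the complete simply connected quaternionic K\"ahler manifolds
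of dimension $4m$ and non-zero scalar curvature which admit a
$(2m+1)$-dimensional Heisenberg algebra of Killing fields are precisely
\begin{enumerate}
\item[(i)] the simply connected c-map spaces $(\tilde N_c(\bar M),g^c_{FS})$,
where $c\in\{0,1\}$ and $\bar M$ is any complete simply connected projective
special K\"ahler manifold of complex dimension $m-1$, and
\item[(ii)] one exceptional manifold $E_m$, diffeomorphic to $\bR^{4m}$.
\end{enumerate}
If $\bar M$ is taken up to isomorphism and complex conjugation, no two
quaternionic K\"ahler manifolds in this list are isomorphic.
\end{Main}

In particular, both the c-map and its one-loop deformation are injective on
this class. Cort\'es, R\"oser and Thung \cite{CRT} used the deformation to
construct complete quaternionic K\"ahler manifolds with an end of finite
volume. We show that a quotient of a manifold in the above list can have finite
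total volume only if it is locally symmetric (Theorem \ref{volThm}). The
manifold $E_m$ is described in Appendix \ref{appE}.

The proofs use the description in \cite{ACDM} of a quaternionic K\"ahler metric
on a level set of a moment map in the Swann bundle. On this level set the
moment maps of the Heisenberg algebra recover the special K\"ahler manifold and
the fibre coordinates. The mechanism is the one which relates special K\"ahler
geometry to complex Lagrangian fibrations \cite{Fr,Hi2}. For the c-map itself,
these moment maps are familiar from the twistor description, see \cite{APP}.

\section{Heisenberg algebras on the Swann bundle}\label{SwannSec}
\subsection{Moment maps}
Let $(N,g,Q)$ be a connected, possibly indefinite, quaternionic K\"ahler
manifold of dimension $4m\ge4$ with reduced scalar curvature
$\nu=\frac{scal}{4m(m+2)}\neq0$. For $m=1$ this means that $g$ is Einstein and
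that the half of the Weyl tensor corresponding to $Q$ vanishes. An
\emph{isomorphism} is an isometry preserving $Q$, and $\fg$ denotes the Lie
algebra of Killing fields preserving $Q$. If $g$ is positive definite, then $g$
is real analytic and every Killing field preserves $Q$. If moreover $g$ is not
locally symmetric, then $Q$ is determined by $g$. (For $m\geq2$ the restricted
holonomy group is then $\mathrm{Sp}(m)\mathrm{Sp}(1)$, and for $m=1$ the Weyl
tensor is non-zero.) See \cite[Chapters 5, 10, 14]{Be}.

We recall the Swann bundle \cite{Sw} in the conventions of
\cite[Section 1]{ACDM}, with $\epsilon=-1$ and $\sigma=1$. It is the principal
$\bR^{>0}\times\mathrm{SO}(3)$-bundle $\hat N\to N$ whose points consist of a
radius $r>0$ and a standard basis $(I_1,I_2,I_3)$ of a fibre of $Q$. The
connection forms $\theta_\alpha$ satisfy
\begin{equation}\label{curv}
d\theta_1-2\theta_2\wedge\theta_3=\tfrac\nu2\,g(I_1\cdot,\cdot)
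\end{equation}
and its cyclic permutations. The metric
$\hat g=dr^2+r^2(\sum\theta_\alpha^2+\frac\nu4g)$ is pseudo-hyper-K\"ahler, with
complex structures $J_\alpha$ and K\"ahler forms
\[
\hat\omega_\alpha=\hat g(J_\alpha\cdot,\cdot)=d\hat\theta_\alpha,\qquad
\hat\theta_\alpha=\tfrac{r^2}2\theta_\alpha=\tfrac12\hat g(Z_\alpha,\cdot),
\qquad Z_\alpha=J_\alpha\xi,\quad \xi=r\p_r .
\]
We write $\hat\omega_+=\hat\omega_2+i\hat\omega_3$, and similarly for other
triples. The form $\hat\omega_+$ is complex symplectic with respect to $J_1$.

Every $Y\in\fg$ has a natural lift to $\hat N$, again denoted by $Y$, which
preserves $r$ and the $\hat\theta_\alpha$. By Cartan's formula, the functions
$\mu^Y_\alpha=\hat\theta_\alpha(Y)$ satisfy
\begin{equation}\label{mom}
d\mu_\alpha^Y=-\iota_Y\hat\omega_\alpha,\qquad
\hat\omega_\alpha(Y,Y')=Y\mu_\alpha^{Y'}=\mu_\alpha^{[Y,Y']}.
\end{equation}
The map $\mu^Y:\hat N\to\bR^3$ is $\mathrm{SO}(3)$-equivariant and homogeneous
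of degree two in $r$, with $Z_1\mu_1^Y=0$ and $Z_1\mu^Y_+=2i\mu_+^Y$. By
\eqref{mom}, it vanishes on a non-empty open set only if $Y=0$.

For $0\ne X\in\fg$ let $N^*\subset N$ be the dense open set over which
$\mu^X\neq0$. The level set
\[ P=\{\mu_1^X=1,\ \mu_+^X=0\}\subset\hat N \]
is a principal circle bundle over $N^*$ with fundamental field $Z_1$. The
function $\rho=r^2/2$ on $P$ descends to $N^*$, and $1/\rho=2|\mu^X|/r^2$
extends continuously by zero to $N$. The formula for $\hat g$ gives, as in
\cite[Proposition 2]{ACDM},
\begin{equation}\label{level}
-\frac\nu2\,g=-\frac1\rho\,\hat g+\frac2{\rho^2}
\Big(\frac14d\rho^2+\hat\theta_1^2+|\hat\theta_+|^2\Big)\quad\text{on }P.
\end{equation}
Pullbacks are suppressed throughout.

\subsection{The level set of the centre}
Suppose that $\fh=V\oplus\bR X\subset\fg$ is a Heisenberg algebra. Thus $X$ is
central in $\fh$ and $[v,w]=\Omega(v,w)X$ for a symplectic form $\Omega$ on
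$V$. Nothing is assumed about its orbits. Let $P$ be the level set defined by
$X$, and put $h=\hat g(X,X)|_P$.

\begin{Lem}\label{splitLem}
We have $\dim V\le2m$. If $\dim V=2m$, then $h$ has no zeros. In that case put
\[
\eta=\hat g(X,\cdot)/h,\qquad v^\perp=v-\eta(v)X,\qquad
W=\{v^\perp\mid v\in V\},\qquad B=J_2W .
\]
Then $W$ is $J_1$-invariant of rank $2m$, and there are orthogonal
decompositions
\[ T\hat N|_P=\bH X\oplus W\oplus B,\qquad TP=\bR X\oplus W\oplus B . \]
\end{Lem}

\begin{proof}
Fix $p\in P$. By \eqref{mom}, at $p$ we have $\hat\omega_1(v,w)=\Omega(v,w)$,
$\hat\omega_1(X,\fh)=0$ and $\hat\omega_+(\fh,\fh)=0$. Since also
$\hat\theta_1(X)=1$, evaluation maps $\fh$ isomorphically onto a subspace
$\fh_p\subset T_p\hat N$. This subspace is orthogonal to $\xi$, whereas
$\hat g(\xi,J_1X)=-2$. Hence $J_1X\notin\fh_p$. The complex subspace
$L=\fh_p+J_1\fh_p$ is isotropic for $\hat\omega_+$, so
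\[ \dim V+2\le\dim_\bR L\le 2m+2 . \]

Let $\dim V=2m$. Then $L=\fh_p\oplus\bR J_1X$ and $L^\perp=J_2L$. The kernel of
$\hat\omega_1|_L$ is therefore $L\cap J_2L$, which is a quaternionic subspace.
Its real dimension is at most two, because $\Omega$ is non-degenerate. So it is
zero. If $h(p)=\hat\omega_1(X,J_1X)$ were zero, then $X$ would lie in this
kernel. Hence $h(p)\ne0$, and $W$ is the orthogonal complement of
$\mathrm{span}\{X,J_1X\}$ in $L$. The decompositions follow from
$T_p\hat N=L\oplus J_2L$ and $T_pP=\{J_1X,J_2X,J_3X\}^\perp$.
\end{proof}

\begin{Def}
A Heisenberg subalgebra of $\fg$ is called \emph{maximal} if it has dimension
$2m+1$.
\end{Def}

\section{The c-map for special cones}\label{modelSec}
In this section we write the metrics of \cite{ACDM} without a prepotential and
in arbitrary signature.

\subsection{Special cones and the rigid c-map}
Let $(V,\Omega)$ be a real symplectic vector space of dimension $2m$. On
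$V_\bC$ consider the Hermitian form $\gamma(a,b)=\frac i2\Omega(a,\bar b)$.

\begin{Def}
A \emph{special cone} is a holomorphic immersion $\Phi:M\to V_\bC$ such that
every tangent space $\Lambda=d\Phi(T_pM)$ is Lagrangian, is non-degenerate for
$\gamma$, and contains $\Phi(p)$. We put
\[ k=\gamma(\Phi,\Phi),\qquad \lambda=\Re\gamma(i\Phi,d\Phi). \]
\end{Def}

The special cones with $k>0$ and $\gamma|_\Lambda$ of signature $(1,m-1)$ are
the local models of the conical affine special K\"ahler manifolds of
\cite{ACDM}, see \cite{ACD,CMo}. We allow other signatures, and we allow $k$
and $\Phi$ to vanish. Since $dk=2\Re\gamma(\Phi,d\Phi)$ vanishes only where
$\Phi=0$, the level sets of $k$ are nowhere dense.

Non-degeneracy means that $V_\bC=\Lambda\oplus\bar\Lambda$. Let $j$ be the
complex structure on $V$ which is $-i$ on $\Lambda$, and let
$q=\Omega(\cdot,j\cdot)$. Both depend on the point of $M$, and both are
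unchanged by the local action of $\bC^*$ which rescales $\Phi$. The map
$w\mapsto jw-iw$ is an isometry from $(V,q)$ to $(\Lambda,\Re\gamma)$, and it
intertwines $j$ with $-i$.

Denote by $u$ the projection $M\times V\to V$ and put $\beta=\Omega(u,du)$. On
the tangent spaces $\Lambda\oplus V$ of $M\times V$, the formulas
\begin{equation}\label{rigid}
g_0=\Re\gamma\oplus q,\qquad J_1=i\oplus j,\qquad
J_2w=jw-iw\in\Lambda\quad(w\in V)
\end{equation}
define an almost hyper-Hermitian structure. Its fundamental forms are
\begin{equation}\label{rigidforms}
\omega_1=\tfrac12d(\lambda+\beta),\qquad \omega_+=d\big(\Omega(\Phi,du)\big).
\end{equation}
They are closed, so the structure is pseudo-hyper-K\"ahler
\cite[Lemma 6.8]{Hi1}. This is the rigid c-map \cite{CFG,ACD}. The vector field
$Z$ defined by $d\Phi(Z)=2i\Phi$ and $du(Z)=0$ is Killing and satisfies
\begin{equation}\label{Zeq}
\begin{gathered}
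g_0(Z,\cdot)=2\lambda,\qquad g_0(Z,Z)=4k,\qquad \iota_Z\omega_1=-dk,\\
\iota_Z\omega_+=2i\,\Omega(\Phi,du),\qquad\mathcal L_Z\omega_+=2i\omega_+ .
\end{gathered}
\end{equation}

\subsection{The one-loop deformed metric}
For $c\in\bR$ put $\rho=k-c$ and
$P_c=\{\rho>0,\ \rho+2c\ne0\}\subset M\times V\times\bR$. Denote the last
coordinate by $s$. On $P_c$ we define
\begin{equation}\label{data}
\begin{gathered}
\eta=ds+\tfrac12(\beta-\lambda),\qquad \theta_1^P=\eta+\lambda,\qquad
\theta_+^P=\Omega(\Phi,du),\\
g_P=g_0-\frac{2}{\rho+2c}\eta^2,\qquad Z_1^P=Z-c\p_s,
\end{gathered}
\end{equation}
and
\begin{equation}\label{gc}
g^c=-\frac1\rho\,g_P+\frac2{\rho^2}
\Big(\frac14d\rho^2+(\theta_1^P)^2+|\theta_+^P|^2\Big).
\end{equation}
These data are invariant under the Heisenberg algebra spanned by
\begin{equation}\label{heis}
X=\p_s\qquad\text{and}\qquad \p_v+\tfrac12\Omega(u,v)\p_s,\quad v\in V .
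\end{equation}

\begin{Prop}\label{modelProp}
The tensor $g^c$ induces a possibly indefinite quaternionic K\"ahler metric
with $\nu=-2$ on the local orbit spaces of $Z_1^P$. The fields \eqref{heis}
induce a maximal Heisenberg algebra. Locally, $P_c$ is the level set $P$ of
$X$, with the same function $\rho$, and on it $\mu_1^v=\Omega(u,v)$ and
$\mu_+^v=\Omega(\Phi,v)$.
\end{Prop}

\begin{proof}
By \eqref{rigidforms} and \eqref{Zeq}, the data \eqref{data} are those of the
HK/QK correspondence in \cite[Section 2]{ACDM}, with $f=\rho$ and
$f_1=-\rho-2c$. Where $g_0(Z,Z)\neq0$, Theorem 2 of \cite{ACDM} and its proof
show that $g^c$ is $Z_1^P$-invariant with kernel $\bR Z_1^P$, that
$-\frac12g^c$ is quaternionic K\"ahler with $\nu=4$, and that
$g_P,\theta^P_\alpha,\rho,Z_1^P$ are the restrictions of
$\hat g,\hat\theta_\alpha,r^2/2,Z_1$ to the level set in the Swann bundle. By
\eqref{curv}, the map to the Swann bundle is constructed from $\rho$,
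$\theta_\alpha^P$ and $g^c$. It is therefore equivariant for \eqref{heis}, and
$\mu^v_\alpha=\theta^P_\alpha(v)$.

All this extends by continuity across $\{k=0\}$, provided that the kernel of
$g^c$ remains one-dimensional. With respect to $g_P$, the Gram matrix of
$\frac12d\rho,\theta^P_1,\theta^P_2,\theta^P_3$ is
$\mathrm{diag}(k,\rho/2,k,k)$. The dimension of the kernel of \eqref{gc} is the
multiplicity of its eigenvalue $\rho/2$. This is one, since
$2k-\rho=\rho+2c\ne0$.
\end{proof}

Where $k\ne0$, let $\bar M$ be the local quotient of $M$ by $\bC^*$. It carries
the metric $\bar g$ defined by
$\Re\gamma(d\Phi,d\Phi)=\frac{dk^2}{4k}+\frac{\lambda^2}k-k\bar g$. Write
$q(du,du)=q_0+q_1$ according to the plane $\Re(\bC\Phi)\subset V$ and its
$q$-orthogonal complement. Then $|\theta_+^P|^2=kq_0$. With
$\vartheta=ds+\frac12\beta+\frac c{2k}\lambda$ we have
$\eta=\vartheta-\frac{\rho+2c}{2k}\lambda$ and
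$\theta_1^P=\vartheta+\frac\rho{2k}\lambda$. Substitution into \eqref{gc} gives
\begin{equation}\label{FS}
g^c=\frac{\rho+c}\rho\,\bar g+\frac{\rho+2c}{4\rho^2(\rho+c)}\,d\rho^2
+\frac{4(\rho+c)}{\rho^2(\rho+2c)}\,\vartheta^2
+\frac{\rho+2c}{\rho^2}\,q_0-\frac1\rho\,q_1 .
\end{equation}
The positive multiples of a local section of $M\to\bar M$ define a transversal
to $Z_1^P$, with coordinates $(\bar x,\rho,s,u)$, $\bar x\in\bar M$. On it,
$\bar g$, $q_0$, $q_1$ and $\vartheta-ds$ are pullbacks from $\bar M\times V$.
In particular, $\grad\rho$ is a multiple of $\p_\rho$, and
\begin{equation}\label{drho}
|d\rho|^2=4\rho^2\,\frac{\rho+c}{\rho+2c}.
\end{equation}
By continuity, \eqref{drho} also holds where $k=0$.

\begin{Rem}
In the notation of \cite[Section 4]{ACDM} we have $u=(\tilde\zeta_I,\zeta^I)$,
$\Omega=\frac12\sum d\tilde\zeta_I\wedge d\zeta^I$, $\Phi=2i(F_I,-z^I)$ and
$\tilde\phi=-4s$. With these substitutions, \eqref{rigidforms} and \eqref{data}
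become the data in the proof of \cite[Theorem 5]{ACDM}, and $g^c$ becomes
$g^c_{FS}$.
\end{Rem}

\section{Local classification}\label{localSec}
Let $\fh=V\oplus\bR X$ be a maximal Heisenberg algebra of $(N,g,Q)$. We define
$u:P\to V$ and $\Phi:P\to V_\bC$ by
\[ \mu_1^v=\Omega(u,v),\qquad\mu_+^v=\Omega(\Phi,v)\qquad(v\in V), \]
and we put $k=\gamma(\Phi,\Phi)$ and $\Lambda=d\Phi(TP)$.

\begin{Th}\label{localThm}
The function $c=k-\rho$ is locally constant. Near every point of $P$, the map
$\Phi$ is a submersion onto a special cone, and there is a function $s$ such
that $(\Phi,u,s)$ is a diffeomorphism onto an open subset of $P_c$. It
identifies $\fh$ with \eqref{heis}, identifies the quaternionic structures, and
\[ -\tfrac\nu2\,g=g^c . \]
If $g$ is positive definite, then $N^*=N$ and one of the following holds on all
of $N$:
\begin{enumerate}
\item[(I)] $\nu<0$, $\gamma|_\Lambda$ has signature $(1,m-1)$, and
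$\rho>\max\{0,-2c\}$. Here $g^c=g^c_{FS}$.
\item[(II)] $\nu<0$, $\gamma|_\Lambda$ is negative definite, and
$0<\rho\le-c$.
\item[(III)] $\nu>0$, $\gamma|_\Lambda$ is positive definite, and
$-c\le\rho<-2c$.
\end{enumerate}
\end{Th}

\begin{proof}
At a point of $P$, define a complex structure $j$ on $V$ by
$(jv)^\perp=J_1v^\perp$. Then $\hat\omega_1(v^\perp,w^\perp)=\Omega(v,w)$ and
$\hat g(v^\perp,w^\perp)=\Omega(v,jw)$. The forms $\iota_X\hat\omega_\alpha$
vanish on $TP$. For $U\in TP$, equation \eqref{mom} therefore gives
\[
\Omega(du(U),v)=\hat\omega_1(U,v^\perp),\qquad
\Omega(d\Phi(U),v)=\hat\omega_+(U,v^\perp).
\]
By Lemma \ref{splitLem}, $du$ vanishes on $\bR X\oplus B$ and $d\Phi$ vanishes
on $\bR X\oplus W$. Moreover,
\[
\hat\omega_+(J_2w^\perp,v^\perp)
=-\hat g(w^\perp,v^\perp)-i\hat\omega_1(w^\perp,v^\perp)=\Omega(jw-iw,v),
\]
so that
\begin{equation}\label{diffs}
du(w^\perp)=w,\qquad d\Phi(J_2w^\perp)=jw-iw .
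\end{equation}
Thus $\Phi$ has constant rank and $\Lambda$ is the $(-i)$-eigenspace of $j$.
This is a complex Lagrangian subspace, non-degenerate for $\gamma$, and it
contains $d\Phi(Z_1)=2i\Phi$. Hence the local image of $\Phi$ is a special cone
$M$. Comparing \eqref{diffs} with \eqref{rigid}, we see that $(d\Phi,du)$ maps
$B\oplus W$ isomorphically onto the hyper-Hermitian space $\Lambda\oplus V$. On
$P$ we obtain
\[ \hat g=g_0+h\eta^2,\qquad\hat\omega_\alpha=\omega_\alpha . \]

Since $\hat g(Z_1,X)=2$, $du(Z_1)=0$ and $d\Phi(Z_1)=2i\Phi$, we have
\begin{equation}\label{Z1}
Z_1=\tfrac2hX+Z,
\end{equation}
where $Z$ is regarded as a section of $B$. Using \eqref{Zeq}, we find on $P$
\begin{align*}
d\rho&=\hat g(\xi,\cdot)=-\iota_{Z_1}\hat\omega_1=dk,&
2\rho&=\hat g(Z_1,Z_1)=\tfrac4h+4k,\\
\hat\theta_1&=\tfrac12\hat g(Z_1,\cdot)=\eta+\lambda,&
\hat\theta_+&=-\tfrac i2\iota_{Z_1}\hat\omega_+=\Omega(\Phi,du).
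\end{align*}
The first line shows that $c$ is locally constant and that
\begin{equation}\label{heq}
h=-\frac2{\rho+2c}.
\end{equation}
By \eqref{rigidforms}, the form $\hat\theta_1-\frac12(\lambda+\beta)$ on $P$ is
closed. We denote it by $ds$, although $s$ may exist only locally. Then
$ds(X)=1$ and $ds(Z_1)=\rho-k=-c$. So $(\Phi,u,s)$ is a local diffeomorphism to
$P_c$ which identifies $\hat g,\hat\theta_\alpha,Z_1$ with
$g_P,\theta_\alpha^P,Z_1^P$. Now \eqref{level} gives $-\frac\nu2g=g^c$, and
\eqref{curv} identifies the quaternionic structures. The equations
$d\Phi(v)=0$, $du(v)=v$ and $\hat\theta_1(v)=\Omega(u,v)$ identify $\fh$ with
\eqref{heis}.

Let $g$ be positive definite, and consider a component of $N^*$. If $\nu<0$,
then $\hat g$ has signature $(4,4m)$. If in addition $h<0$, then Lemma
\ref{splitLem} shows that $\gamma|_\Lambda$ has signature $(1,m-1)$. By
\eqref{heq} we have $\rho+2c>0$, and so $2k=\rho+(\rho+2c)>0$. This is case
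(I). If $\nu<0$ and $h>0$, then $\gamma|_\Lambda$ is negative definite and
$\rho+c=k\le0$. This is case (II). If $\nu>0$, then $\hat g$ is positive
definite, so $h>0$ and $k\ge0$. This is case (III).

Finally, suppose that $N^*\neq N$. Then $\rho\to\infty$ along some path of
finite length in a component of $N^*$. In cases (II) and (III), however, $\rho$
is bounded. In case (I), $|d\log\rho|$ is bounded for large $\rho$ by
\eqref{drho}. This is a contradiction.
\end{proof}

Conversely, \eqref{FS} shows that $g^c$ is positive definite in the ranges (I)
and (II) and negative definite in the range (III). So all three cases occur.

\begin{Rem}\label{choiceRem}
Identify $V$ with $\fh/\bR X$. Since $\mu_+^X=0$ on $P$, the map $\Phi$ does
not depend on the choice of the complement $V$. If $X$ is rescaled, the new
level set is obtained from $P$ by the action of
$\bR^{>0}\times\mathrm{SO}(3)$. Replacing $X$ by $tX$, $t>0$, changes
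$(\Omega,\Phi,\rho,c)$ to $(\Omega/t,\Phi,\rho/t,c/t)$. Replacing $X$ by $-X$
changes it to $(-\Omega,\bar\Phi,\rho,c)$, as one sees from the rotation
$(\mu_1,\mu_+)\mapsto(-\mu_1,-\bar\mu_+)$. In particular, the sign of $c$
depends only on $\fh$.
\end{Rem}

\section{Killing fields}\label{KillingSec}
From now on $g$ is positive definite and $\fh=V\oplus\bR X$ is a maximal
Heisenberg algebra. We scale $g$ so that $\nu=\pm2$.

\subsection{The Lie algebra of Killing fields}
\begin{Lem}\label{keyLem}
Let $Y\in\fg$.
\begin{enumerate}
\item[(a)] If $\mu_1^Y$ vanishes on a non-empty open subset of $P$, then $Y=0$.
\item[(b)] If $Y\rho=0$, then $[X,Y]=0$.
\item[(c)] If $[Y,\fh]=0$, then $Y\in\bR X$.
\item[(d)] $\fh$ is the only maximal Heisenberg algebra with centre $\bR X$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) On the open subset in question, $J_1Y$ is orthogonal to $TP$ by
\eqref{mom}, so $Y\in\bH X$. Using \eqref{Z1} we get
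\[
\mu_+^Y=-\tfrac i2\hat\omega_+(Z_1,Y)=-\tfrac ih\hat\omega_+(X,Y)
=-\tfrac ihX\mu_+^Y .
\]
Since $Xh=0$, this implies $\mu_+^{(\ad X)^lY}=(ih)^l\mu_+^Y$ for all $l\ge0$.
By the Cayley--Hamilton theorem, $\mu_+^Y$ vanishes wherever $ih$ is not an
eigenvalue of $\ad X$. By \eqref{heq} the level sets of $h$ are nowhere dense,
so $\mu_+^Y$ vanishes on the whole subset. By equivariance, $\mu^Y$ vanishes on
an open subset of $\hat N$. Hence $Y=0$.

(b) On $\hat N$ we have $|\mu^X|=r^2/(2\rho)$, where $\rho$ is pulled back from
$N$. So $0=Y|\mu^X|^2=2\mu_1^{[Y,X]}$ on $P$, and (a) applies.

(c) By \eqref{mom}, $Y$ is tangent to $P$ and annihilates $u$ and $\Phi$. Hence
it is pointwise a multiple of $X$ on $P$. Then
$d\mu_1^Y=-\iota_Y\hat\omega_1$ vanishes on $TP$, so $\mu_1^Y|_P$ is a constant
$t$. Apply (a) to $Y-tX$.

(d) Let $\fh'$ be another such algebra, with data $u',\Phi',q'$. The manifold
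$P$ and the forms $\eta$ and $\hat\theta_1$ depend only on $X$. The kernel of
$d(\eta+\hat\theta_1)=2u^*\Omega$ is $\bR X\oplus B$, and its orthogonal
complement in $TP$ is $W$. These distributions are therefore the same for $\fh$
and $\fh'$. In particular $\ker du=\ker du'$, so locally $u'=\psi\circ u$ for a
diffeomorphism $\psi$. Along a local leaf of $\bR X\oplus W$ the scalar
products $q$ and $q'$ are constant, and both correspond to $\hat g|_W$. Since
$u$ maps the leaf onto an open set, $\psi$ is locally an isometry of
pseudo-Euclidean spaces, hence affine. Consequently, for $Y'\in\fh'$ the
function $\mu_1^{Y'}$ is an affine function of $u$ on an open subset of $P$. It
agrees there with $\mu_1^Y$ for some $Y\in\fh$, and $Y'=Y$ by (a).
\end{proof}

The Lie algebra of infinitesimal automorphisms of the special cone is
\[
\aut(\Phi)=\{A\in\mathfrak{sp}(V)\mid A\Phi\in\Lambda\text{ at every point}\}.
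\]
For $A\in\aut(\Phi)$, the equations $d\Phi(Y_A)=A\Phi$, $du(Y_A)=Au$ and
$ds(Y_A)=0$ define a vector field on $P$. Its local flow
$(e^{tA}\Phi,e^{tA}u,s)$ preserves \eqref{data}. So it induces an element
$Y_A\in\fg$, with $[Y_A,X]=0$ and $[Y_A,v]=-Av$. Such lifts were constructed in
\cite{CST,CGT}. We use them to regard $\aut(\Phi)$ as a subalgebra of $\fg$.

\begin{Th}\label{KillingThm}
The centralizer of $X$ in $\fg$ is $\aut(\Phi)\ltimes\fh$. If $c\ne0$, then
\[ \fg=\aut(\Phi)\ltimes\fh , \]
and $\fh$ is the only maximal Heisenberg algebra in $\fg$.
\end{Th}

\begin{proof}
Let $[X,Y]=0$. Lemma \ref{keyLem}(d), applied to $e^{t\ad Y}\fh$, shows that
$Y$ normalizes $\fh$. After subtracting an element of $V$, we may assume that
$[Y,v]=-Av$ with $A\in\mathfrak{sp}(V)$. By \eqref{mom}, $Y$ is tangent to $P$
and $d\Phi(Y)=A\Phi$. So $A\in\aut(\Phi)$, and $Y-Y_A\in\bR X$ by Lemma
\ref{keyLem}(c).

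On the dense set $\{k\neq0\}$, consider the surfaces on which $\bar x$ and $u$
are constant. They are totally geodesic. Indeed, lift the coordinate fields of
$\bar M\times V$ to $\ker d\rho\cap\ker\vartheta$. By \eqref{FS}, the lifts
span the normal bundle, commute with $\p_\rho$ and $\p_s$, and annihilate the
scalar products of $\p_\rho$ and $\p_s$. So the second fundamental form
vanishes by the Koszul formula. In terms of $x=1/\rho$, the metric induced by
$g^c$ is
\[ \frac{dx^2}{b}+b\,ds^2,\qquad b=2x^2+\frac{2x^2}{1+2cx}. \]
Its Gaussian curvature is
\[ -\frac12b''=-2-2\Big(\frac\rho{\rho+2c}\Big)^3 . \]

Now let $c\ne0$ and $Y\in\fg$. The tangential part of $Y$ along a totally
geodesic surface is a Killing field of that surface. It preserves the Gaussian
curvature and hence $\rho$. Since $\grad\rho$ is tangent to the surfaces, we
obtain $Y\rho=0$. Thus $[X,Y]=0$ by Lemma \ref{keyLem}(b), which proves the
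formula for $\fg$. If $\fh'$ is another maximal Heisenberg algebra, then
$[X,\fh']=0$. By Lemma \ref{keyLem}(c), applied to $\fh'$, its centre is
$\bR X$. Hence $\fh'=\fh$ by Lemma \ref{keyLem}(d).
\end{proof}

\subsection{Conjugacy of maximal Heisenberg algebras}
For $c=0$ there may be further Killing fields, the hidden symmetries of
\cite{dWVV}, and $\fh$ need not be unique. Suppose that $c=0$ and that $N$ is
simply connected. Then $ds$ descends to $N$, and we can choose $s$ globally.
The dilations $(e^{-t}\Phi,e^{-t}u,e^{-2t}s)$ preserve $g^0$. Their generator
$D\in\fg$ satisfies
\begin{equation}\label{Deq}
[D,X]=2X,\qquad [D,v]=v,\qquad [D,Y_A]=0 .
\end{equation}
All eigenvalues of $\ad D$ on $\fg$ are real. Otherwise, choose among the
non-real eigenvalues one with the largest real part. By \eqref{Deq}, a
corresponding eigenvector commutes with $\fh$. It then lies in $\bC X$ by Lemma
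\ref{keyLem}(c), which is impossible.

\begin{Th}\label{conjThm}
If $N$ is simply connected, then any two maximal Heisenberg algebras
$\fh,\fh'\subset\fg$ are conjugate under an inner automorphism of $\fg$.
\end{Th}

\begin{proof}
By Theorem \ref{KillingThm} we may assume that $c=0$ for both. Let $D$ and $D'$
be the corresponding dilations. By Lemma \ref{keyLem}(c) and \eqref{Deq}, $\fg$
has trivial centre, so we may identify it with $\ad\fg$. The subalgebra
$\bR D+\fh$ is solvable with derived algebra $\fh$, and $\ad D$ has real
eigenvalues. By Lie's theorem it is triangular over $\bR$, and so is
$\bR D'+\fh'$.

A theorem of Mostow and Vinberg \cite{Mo,Vi} states that the maximal connected
triangular subgroups of a connected real linear Lie group are conjugate. We may
therefore assume that both subalgebras lie in one triangular subalgebra
$\mathfrak t\subset\fg$. The nilpotent algebra $[\mathfrak t,\mathfrak t]$
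contains $\fh$ and $\fh'$, and its centre is non-zero. By Lemma
\ref{keyLem}(c), this centre equals the centres of both $\fh$ and $\fh'$. Hence
$\fh=\fh'$ by Lemma \ref{keyLem}(d).
\end{proof}

\section{Complete metrics}\label{globalSec}
\subsection{Completeness of the one-loop deformation}
\begin{Def}\label{PSKDef}
A \emph{simply connected projective special K\"ahler manifold} is a simply
connected complex manifold $\bar M$ with a holomorphic immersion
$[\Phi]:\bar M\to\mathbb P(V_\bC)$ such that the pullback $M$ of the
$\bC^*$-bundle $V_\bC\setminus\{0\}$ is a special cone with $k>0$ and
$\gamma|_\Lambda$ of signature $(1,m-1)$. It carries the Riemannian metric
$\bar g$.

An \emph{equivalence} $\bar M\to\bar M'$ is a pair $(\psi,A)$, consisting of a
diffeomorphism and a real linear map $V\to V'$, such that either
$A^*\Omega'=\Omega$ and $[\Phi']\circ\psi=[A\Phi]$, or $A^*\Omega'=-\Omega$ and
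$[\Phi']\circ\psi=[A\bar\Phi]$.
\end{Def}

The flow of $Z_1^P$ defines a principal action of $\bR$ or $S^1$ on
$\{k>|c|\}\subset M\times V\times\bR$. We denote the quotient, with the metric
$g^c=g^c_{FS}$, by $N_c(\bar M)$, and its universal covering by
$\tilde N_c(\bar M)$. Both are fibre bundles over
$\bar M\times\{\rho>\max\{0,-2c\}\}$, and the simply connected Heisenberg group
$H$ acts transitively on the fibres. An equivalence induces an isomorphism
$N_c(\bar M)\to N_c(\bar M')$, given by
\begin{equation}\label{induced}
(\Phi,u,s)\mapsto(A\Phi,Au,s)\qquad\text{or}\qquad
(\Phi,u,s)\mapsto(A\bar\Phi,Au,-s).
\end{equation}
Indeed, the first map preserves \eqref{data}. The second preserves $\rho$,
$g_P$ and $\theta_3^P$ and changes the signs of $\theta_1^P$ and $\theta_2^P$.

The universal covering of any projective special K\"ahler manifold is as in
Definition \ref{PSKDef}, and the corresponding $N_c$ covers the global c-map
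spaces of \cite{CHM,CDS}. So the next theorem applies to those as well. It is
due to \cite{CHM} for $c=0$, and the incompleteness for $c<0$ was observed in
\cite{ACDM}.

\begin{Th}\label{completeThm}
The manifold $N_c(\bar M)$ is complete if and only if $c\ge0$ and $\bar M$ is
complete.
\end{Th}

We need two lemmas.

\begin{Lem}\label{cptLem}
Let a group $H$ act by isometries on a Riemannian manifold. If every bounded
set is contained in $H\cdot C$ for some compact set $C$, then the manifold is
complete.
\end{Lem}

\begin{proof}
A Cauchy sequence lies in some $H\cdot C$. For small $\varepsilon>0$, the
closed $\varepsilon$-balls around all points of $C$ are compact. The same then
holds for all points of $H\cdot C$, and one of these balls contains a tail of
the sequence.
\end{proof}

\begin{Lem}\label{gradLem}
Let $N$ be complete. In case (I) we have $c\ge0$. In case (II) the function
$\rho$ attains the value $-c$.
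\end{Lem}

\begin{proof}
Otherwise $d\rho$ has no zeros by \eqref{drho}, and the unit vector field
$\grad\rho/|d\rho|$ is complete. Along its flow,
$\dot\rho=2\rho\sqrt{(\rho+c)/(\rho+2c)}$. In case (I) with $c<0$ we have
$\dot\rho\ge2\rho$, which contradicts $\rho>-2c>0$ for large negative times. In
case (II) we have $\dot\rho\ge C\sqrt{-c-\rho}$ for positive times, with $C>0$.
So $\rho$ reaches $-c$ in finite time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{completeThm}]
Let $c\geq 0$. All terms of \eqref{FS} are non-negative, so
\[ g^c\ge\bar g+\frac{d\rho^2}{4\rho^2}. \]
If $\bar M$ is complete, a bounded subset of $N_c(\bar M)$ therefore projects
into a compact subset of $\bar M\times\bR^{>0}$. The latter lies in the image
of a compact set $C\subset N_c(\bar M)$. Since $H$ is transitive on the fibres,
Lemma \ref{cptLem} applies.

Conversely, let $N_c(\bar M)$ be complete. Then $c\ge0$ by Lemma \ref{gradLem}.
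The closed hypersurface $\{\rho=1\}$ is complete, and it maps onto
$(\bar M,(1+c)\bar g)$ by a Riemannian submersion. Hence $\bar M$ is complete.
\end{proof}

\subsection{Global classification}
Let $E_m$ be the complete simply connected manifold of Appendix \ref{appE}. It
is obtained from a negative definite Lagrangian subspace $M\subset V_\bC$, with
$c=-1$.

\begin{Th}\label{globalThm}
Let $(N,g,Q)$ be a complete simply connected quaternionic K\"ahler manifold of
dimension $4m$, with $\nu=\pm2$, which admits a maximal Heisenberg algebra.
Then $\nu=-2$, and $N$ is isomorphic either to $E_m$ or to
$\tilde N_c(\bar M)$, where $c\in\{0,1\}$ and $\bar M$ is a complete simply
connected projective special K\"ahler manifold.

All these manifolds are complete and admit a maximal Heisenberg algebra. The
manifold $E_m$ is not isomorphic to any of the others, and
$\tilde N_c(\bar M)\cong\tilde N_{c'}(\bar M')$ if and only if $c=c'$ and
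$\bar M$ is equivalent to $\bar M'$.
\end{Th}

\begin{proof}
The listed manifolds are complete by Theorem \ref{completeThm} and Proposition
\ref{EProp}, and they have the required symmetry by Proposition
\ref{modelProp}. An isometry between connected open subsets of complete simply
connected analytic Riemannian manifolds extends to a global isometry
\cite[Chapter VI, Corollary 6.4]{KN}. If it preserves the parallel bundle $Q$,
so does the extension. For the first assertion it therefore suffices to
identify one open subset of $N$ with an open subset of a listed manifold. By
Remark \ref{choiceRem} we may assume that $c\in\{-1,0,1\}$.

Case (III) does not occur. Indeed, $N$ would be compact by Myers' theorem, and
the nilpotent subalgebras of a compact Lie algebra are abelian.

In case (II) we have $c=-1$. By Lemma \ref{gradLem} there is a point where
$k=0$, and so $\Phi=0$. Near this point the special cone is the graph, over its
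tangent space, of a holomorphic map $\varphi$ with $\varphi(0)=0$ and
$d\varphi_0=0$. The condition $\Phi\in\Lambda$ reads
$d\varphi_x(x)=\varphi(x)$, and the Taylor series shows that $\varphi=0$. Since
$\mathrm{Sp}(V)$ is transitive on the negative definite Lagrangian subspaces,
we conclude that $N\cong E_m$.

In case (I) we have $c\in\{0,1\}$ by Lemma \ref{gradLem}. The maps $u$ and
$[\Phi]$ descend to $N$. The vector field
$\rho\p_\rho=\rho\grad\rho/|d\rho|^2$ has bounded length by \eqref{drho}, so it
is complete. Its flow rescales $\rho$ and fixes $u$. The Killing fields
$v\in V$ are complete as well, and their flows translate $u$ and fix $\rho$.
Together these flows give a diffeomorphism
\[ N\cong\bR\times V\times\Sigma,\qquad\Sigma=\{\rho=1,\ u=0\}. \]
Thus $\Sigma$ is connected and simply connected. Being closed in $N$, it is
complete. The field $X$ restricts to a Killing field of $\Sigma$ without zeros,
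and it spans the kernel of $d[\Phi]|_{T\Sigma}$.

Let $K$ be the closure of the flow of $X$ in the isometry group of $\Sigma$. It
is connected, acts properly, and preserves $X$ and $[\Phi]$. If an element of
$K$ fixes a point $x$, then its differential fixes $X_x$ and acts trivially on
$T_x\Sigma/\bR X_x$, because $d[\Phi]$ is injective on this quotient. Being an
isometry, the element is the identity. So $K$ acts freely, and its orbits are
one-dimensional because they lie in the fibres of $[\Phi]$. It follows that
$\bar M=\Sigma/K$ is a simply connected manifold, immersed by $[\Phi]$. By
Theorem \ref{localThm} it is projective special K\"ahler, and $N$ has an open
subset isomorphic to an open subset of $\tilde N_c(\bar M)$. Finally,
$\Sigma\to(\bar M,(1+c)\bar g)$ is a Riemannian submersion, so $\bar M$ is
complete.

It remains to compare the listed manifolds. Equivalent special K\"ahler
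manifolds give isomorphic spaces by \eqref{induced}. Conversely, consider an
isomorphism between two listed manifolds. By completeness, the inner
automorphisms of $\fg$ are induced by automorphisms of the manifold. By Theorem
\ref{conjThm} we may therefore assume that the isomorphism identifies the
Heisenberg algebras \eqref{heis}. By Proposition \ref{modelProp} and Remark
\ref{choiceRem}, it then preserves the sign of $c$. This distinguishes $E_m$,
$\tilde N_0(\bar M)$ and $\tilde N_1(\bar M)$. In the last two cases, the same
two statements show that the induced linear map $V\to V'$, suitably rescaled,
is either symplectic and takes $[\Phi]$ to $[\Phi']$, or antisymplectic and
takes $[\bar\Phi]$ to $[\Phi']$. Since $\bar M$ is the space of connected
components of the fibres of $[\Phi]:\tilde N_c(\bar M)\to\mathbb P(V_\bC)$, we
obtain an equivalence.
\end{proof}

Let $\mathrm{Aut}(\bar M)$ be the group of self-equivalences of $\bar M$. The
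next statement does not require completeness.

\begin{Cor}\label{isomCor}
For $c>0$ there is an exact sequence
\[
H\longrightarrow\mathrm{Isom}\big(\tilde N_c(\bar M)\big)
\longrightarrow\mathrm{Aut}(\bar M)\longrightarrow1 .
\]
\end{Cor}

\begin{proof}
By Theorem \ref{KillingThm}, all local Killing fields preserve $\rho$. So the
metric is not locally symmetric, and every isometry $\phi$ preserves $Q$. By
the same theorem, $\phi$ preserves $\fh$. As $c\neq0$, Remark \ref{choiceRem}
gives $\phi_*X=\pm X$ and $\rho\circ\phi=\rho$. As in the preceding proof,
$\phi$ induces a self-equivalence of $\bar M$. Every self-equivalence arises in
this way, by \eqref{induced}.

If the self-equivalence is trivial, then $\phi$ acts on $\fh$ by an inner
automorphism. After composing with an element of $H$, it acts trivially on
$\fh$. It then preserves the fibres of $(\bar x,\rho,u)$. These are the orbits
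of $X$, because $\bar M\times\bR^{>0}\times V$ is simply connected. After
composing with the flow of $X$, the isometry $\phi$ has a fixed point. Its
differential there is trivial on $\bR X$ and modulo $\bR X$, so $\phi$ is the
identity.
\end{proof}

For $m=1$ we have $\mathrm{Aut}(\bar M)=\mathrm O(2)$, which recovers the
result of \cite{CST}.

\subsection{Quotients of finite volume}
The grading used in the following proof is the one of \cite{dWVV}. The bracket
computation at its end is standard for Lie algebras with a contact grading,
compare \cite{CS}.

\begin{Th}\label{volThm}
Let $N$ be a complete quaternionic K\"ahler manifold with $\nu\neq0$ whose
universal covering $\tilde N$ admits a maximal Heisenberg algebra. If $N$ has
finite volume, then $N$ is locally symmetric.
\end{Th}

\begin{proof}
We apply Theorem \ref{globalThm} to $\tilde N$. Suppose first that $c\neq0$. By
Theorem \ref{KillingThm} and Remark \ref{choiceRem}, the deck transformations
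preserve $\rho$. For small $\varepsilon$, the flow of $\p_\rho$ identifies
$\{\rho<\varepsilon\}\subset N$ with the product of $(0,\varepsilon)$ and a
level set. By \eqref{FS}, the volume element is the product of
\[ |\rho+c|^{m-1}\,|\rho+2c|\,\rho^{-2m-2}\,d\rho \]
and a fixed volume element on the level set. So the volume is infinite.

Hence $\tilde N=\tilde N_0(\bar M)$. Let $G$ be its isometry group and $\fg$
its algebra of Killing fields. The group $G$ acts freely and properly on the
orthonormal frame bundle, whose quotient by the deck group has finite volume.
An invariant tube around an orbit shows that the deck group is a lattice in
$G$. Thus $G$ is unimodular.

Let $\fg=\bigoplus_{a\in\bR}\fg_a$ be the decomposition into generalized
eigenspaces of $\ad D$. The part of highest degree of a non-zero ideal commutes
with $\fh$, so it equals $\bR X$ by Lemma \ref{keyLem}(c). In particular,
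$\fg_2=\bR X$ and $\fg_a=0$ for $a>2$. Theorem \ref{KillingThm} and \eqref{Deq}
now give
\[ \bigoplus_{a>0}\fg_a=\fh,\qquad\fg_0=\bR D\oplus\aut(\Phi). \]
Suppose that the nilradical $\mathfrak n$ of $\fg$ is non-zero. Its centre is a
non-zero ideal of $\fg$ and so contains $X$. Hence
$X\in\mathfrak n\subset\aut(\Phi)\ltimes\fh$, and $\ad D$ has positive trace on
$\mathfrak n$. It has trace zero on the reductive algebra $\fg/\mathfrak n$.
This contradicts unimodularity. So $\fg$ is semisimple, and its Killing form
$\kappa$ pairs $\fg_a$ and $\fg_{-a}$ non-degenerately.

For $Y\in\fg_0$ write $[Y,X]=\chi(Y)X$. Then $\ad Y$ is conformally symplectic
on $V$, with trace $m\chi(Y)$, and so $\kappa(Y,D)=(2m+4)\chi(Y)$. For
$F\in\fg_{-2}$ we have $\kappa(Y,[X,F])=\chi(Y)\kappa(X,F)$. We can therefore
choose $F$ with $[X,F]=D$.

Let $x\in V_\bC$ be a point of the special cone, with tangent space $\Lambda$.
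For all $Y\in\fg_0$ we have $[Y,x]\in\Lambda$, and hence
$\kappa(Y,[x,[x,F]])=\kappa([[Y,x],x],F)=0$. Thus $[x,[x,F]]=0$.
Differentiating in a direction $y\in\Lambda$ and using $[x,y]=0$, we get
$[y,[x,F]]=0$. Consider the real element
\[
Y=[\bar x,[x,F]]+[x,[\bar x,F]]=2[\bar x,[x,F]]+\Omega(x,\bar x)D\in\fg_0 ,
\]
where $\bar x$ now denotes the complex conjugate of $x$. Since
$[X,[x,F]]=[x,D]=-x$, the Jacobi identity gives
\[ [Y,y]=2\Omega(y,\bar x)\,x+\Omega(x,\bar x)\,y\qquad(y\in\Lambda). \]
So $\ad Y$ acts by $3\Omega(x,\bar x)$ on $\bC x$ and by $\Omega(x,\bar x)$ on
$\Lambda/\bC x$, where $\Omega(x,\bar x)=-2ik\ne0$.

The Killing field induced by $Y$ on $\bar M$ therefore vanishes at the point
below $x$, and its derivative there is a non-zero multiple of the complex
structure. Its flow contains the geodesic symmetry at that point. As $\bar M$
is complete, these symmetries generate a transitive group on $\bar M$. The
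group generated by $\bR D+\fh$ is transitive on the fibres of
$\tilde N\to\bar M$, so $G$ is transitive on $\tilde N$. By a theorem of
Alekseevsky and Cort\'es \cite{AC}, a quaternionic K\"ahler manifold with
$\nu\neq0$ and a transitive unimodular group of isometries is symmetric.
\end{proof}

\appendix
\section{The exceptional manifold}\label{appE}
Let $V=\bC^m$, with coordinates $w$, its standard complex structure $j$, and
$q=-|dw|^2$. Let $M=\Lambda$ be the $(-i)$-eigenspace of $j$. We parametrize it
holomorphically by $z\in\bC^m$, putting $\Phi=J_2\bar z$ with $\bar z\in V$.
Then
\[
k=-|z|^2,\quad\lambda=\Im\sum z_a\,d\bar z_a,\quad
\beta=\Im\sum w_a\,d\bar w_a,\quad\Omega(\Phi,du)=\sum z_a\,dw_a .
\]
Take $c=-1$, so that $\rho=1-|z|^2$. The hypersurface $\{s=0\}\subset P_{-1}$
meets every orbit of $Z_1^P=Z+\p_s$ exactly once and transversally. The orbit
space is therefore $E_m=\{|z|<1\}\times\bC^m$, and \eqref{gc} becomes
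\[
g_E=\frac1\rho\Big(|dz|^2+|dw|^2-\frac{(\beta-\lambda)^2}{2(2-\rho)}\Big)
+\frac1{2\rho^2}\Big(d\rho^2+(\beta+\lambda)^2
+4\Big|\sum z_a\,dw_a\Big|^2\Big).
\]

\begin{Prop}\label{EProp}
The metric $g_E$ is a complete positive definite quaternionic K\"ahler metric
with $\nu=-2$. Its algebra of Killing fields is $\mathfrak u(m)\ltimes\fh$.
\end{Prop}

\begin{proof}
By Proposition \ref{modelProp}, $g_E$ is non-degenerate and quaternionic
K\"ahler with $\nu=-2$. At $z=0$ it equals $|dz|^2+|dw|^2$, so it is positive
definite everywhere. By \eqref{drho},
$|d\log\rho|^2=4(1-\rho)/(2-\rho)\le2$. Hence every bounded set is contained in
some $\{\rho\ge\varepsilon\}$, which is the $H$-orbit of the compact set
$\{\rho\ge\varepsilon,\ w=0\}$. Completeness follows from Lemma \ref{cptLem}.
The last statement follows from Theorem \ref{KillingThm}, since the stabilizer
of $\Lambda$ in $\mathfrak{sp}(V)$ is $\mathfrak u(m)$.
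\end{proof}

\begin{Rem}
The field $X$ generates a circle action on $E_m$ whose fixed point set
$\{z=0\}$ is a flat $\bC^m$. Quaternionic K\"ahler metrics near fixed point
sets of half dimension were studied by Bor\'owka \cite{Bo}. For $m=1$, the
complement of the fixed point set is a cyclic quotient of the branch
$\{-c<\rho<0\}$, $c>0$, of the one-loop deformed universal hypermultiplet,
which is shown to be incomplete in \cite[Appendix A]{ACDM}. The manifold $E_1$
is a smooth completion of this quotient.
\end{Rem}

\end{document}
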